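\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\brt}{\overline{\theta}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Global stability of static N\'eel walls]{Global asymptotic stability of static N\'eel walls in ferromagnetic thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
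Capella, Melcher, Morales and Plaza proved that the static $180$-degree N\'eel wall attracts small perturbations under the reduced wave-type dynamics of a ferromagnetic thin film. We remove the smallness assumption. Every finite-energy solution of their initial and boundary value problem is global and converges exponentially to a translate of the wall. For an arbitrary number $n$ of half-turns of the magnetization, every solution resolves into exactly $|n|$ walls of the same orientation, at mutual distances of order $t^{1/4}$. The proof rests on a classification of all stationary solutions of finite energy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a soft ferromagnetic film, two domains of opposite magnetization are joined by an in-plane rotation known as a N\'eel wall. Because of the stray field, the equation for its profile is nonlocal and the profile decays only algebraically. The energy-minimizing wall was studied by Melcher \cite{Mel03} and by Chermisi and Muratov \cite{CM13}. Muratov and Yan \cite{MY16} showed that it is the only \emph{monotone} stationary profile with the same limits.

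Capella, Melcher and Otto \cite{CMO07} derived a damped wave equation for the phase of the magnetization as a thin-film limit of the Landau--Lifshitz--Gilbert equation. For this equation, Capella, Melcher, Morales and Plaza \cite{CMMP23} proved that a global solution which starts close to the wall in $H^1\times L^2$ converges exponentially to one of its translates. Later work treats moving walls in a weak applied field \cite{CMMP24} and time-periodic walls \cite{CLMMP26}. These results are perturbative.

This paper shows that the conclusion of \cite{CMMP23} holds for \emph{all} data of finite energy. Such data may contain any number of walls and antiwalls, and two difficulties arise.

First, there could be other stationary states, either non-monotone ones or bound states of several walls. This is a real possibility for nonlocal energies. Ignat and Moser \cite{IM17,IM19} constructed bound states for the same energy in the presence of a suitable transverse field. Their nonexistence results for higher winding numbers concern minimizers, whereas the dynamics requires us to exclude every critical point.

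Second, walls and antiwalls could drift apart forever. Their interaction decays like a power of the distance, so it is not confined to nearest neighbors.

We exclude both scenarios. The overall scheme, namely compactness followed by a study of the interaction between the pieces, is that of C\^ote, Martel and Yuan \cite{CMY21} for the damped Klein--Gordon equation. Convergence rates come from a \L ojasiewicz-type inequality, in the spirit of Haraux and Jendoubi \cite{HJ99}. Our proof of monotonicity adapts the Hamiltonian estimates of Cabr\'e and Sol\`a-Morales \cite{CS05} and Cabr\'e and Sire \cite{CS14}. The principle that parts of the profile of equal sign attract, while parts of opposite sign repel, is taken from \cite{IM17,IM19}. For related results on layers in parabolic dislocation models, see \cite{PV17,CDP20}.

\subsection*{Plan of the paper}
Section \ref{sec:prel} recalls the model and states the results, and Section \ref{sec:strategy} outlines the argument. Section \ref{sec:stat} classifies the stationary solutions. Section \ref{sec:almost} describes configurations that are almost stationary. Section \ref{sec:global} proves the dynamical theorems.

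\subsection*{Notations}
All functions are real. We write $\Lambda=(-\partial_x^2)^{1/2}$, $\langle x\rangle=(1+x^2)^{1/2}$ and $f^+=\max\{f,0\}$. The bracket $\ip{\cdot}{\cdot}$ is the $L^2(\R)$ product or the duality between $H^{-1}$ and $H^1$. We write $A\lesssim B$ for $A\le CB$. Decimal bounds refer to explicit expressions and are rounded in the safe direction.

\section{Preliminaries and main result}\label{sec:prel}

\subsection{The reduced model}
Let $\nu>0$ be the damping and $\cQ>0$ the exchange parameter. The phase $\theta$ of the in-plane magnetization $(\cos\theta,\sin\theta)$ obeys
\[
\partial_t^2\theta+\nu\partial_t\theta-\cQ\,\partial_x^2\theta-\sin\theta\,(1+\Lambda)\cos\theta=0 .
\]
The paper \cite{CMMP23} fixes $\cQ=1$. We allow any $\cQ\ge1$. After rescaling $x$ by $\sqrt{\cQ}$ and setting
\[
\ep=\cQ^{-1/2}\in(0,1],\qquad \cT=1+\ep\Lambda,\qquad u=\cos\theta,\qquad h=\cT u,
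\]
the problem becomes
\begin{equation}\label{eq:dyn}
\partial_t^2\theta+\nu\partial_t\theta+\nabla\cE(\theta)=0,\qquad (\theta,\partial_t\theta)|_{t=0}=(\theta_0,v_0),
\end{equation}
where
\[
\cE(\theta)=\tfrac12\|\theta'\|_{L^2}^2+\tfrac12\ip{u}{\cT u},\qquad \nabla\cE(\theta)=-\theta''-h\sin\theta .
\]
The energy space is $X=\{\theta\in H^1_{\rm loc}:\theta',\cos\theta\in L^2\}$. Each $\theta\in X$ has limits $\theta_\pm\in\frac\pi2+\pi\Z$ at $\pm\infty$, and two elements with the same limits differ by a function in $H^1$. We call $n=(\theta_+-\theta_-)/\pi\in\Z$ the \emph{degree} of $\theta$.

\subsection{The static wall}
Stationary solutions satisfy
\begin{equation}\label{eq:EL}
\theta''+h\sin\theta=0 .
\end{equation}
If $\theta\in X$ solves \eqref{eq:EL}, then bootstrapping gives $\theta',u\in H^s$ for every $s$. We use the following result, which is Theorem 1 of \cite{CM13} together with Theorem 2 of \cite{MY16}. In those papers the phase is $\frac\pi2-\theta$ and the thin-film parameter is $2\ep$.

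\begin{proposition}\label{prop:wall}
Equation \eqref{eq:EL} has an odd, strictly increasing solution $\brt\in X$ with $\brt(\pm\infty)=\pm\frac\pi2$ and $\cos\brt\lesssim\langle x\rangle^{-2}$. Every nondecreasing solution in $X$ with these limits is a translate of $\brt$.
\end{proposition}

\subsection{Main result}

\begin{theorem}[Global stability of the static N\'eel wall]\label{thm:main}
Let $\cQ\ge1$ and $\nu>0$. There is $\omega=\omega(\cQ,\nu)>0$ with the following property. For every $(\theta_0,v_0)\in(\brt+H^1)\times L^2$, problem \eqref{eq:dyn} has a unique global solution in the energy space, and there are $x_*\in\R$ and $C>0$ such that
\[
\|\theta(\cdot,t)-\brt(\cdot-x_*)\|_{H^1}+\|\partial_t\theta(\cdot,t)\|_{L^2}\le Ce^{-\omega t}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

For $\cQ=1$ this is the main theorem of \cite{CMMP23}, without its assumptions of smallness and global existence. The remaining boundary conditions are covered by the next result.

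\begin{theorem}[Resolution into walls]\label{thm:res}
Let $\cQ\ge1$ and $\nu>0$, and let $(\theta_0,v_0)\in X\times L^2$ with $\theta_0$ of degree $n$. Then \eqref{eq:dyn} has a unique global solution, and there are $a_1(t)<\dots<a_{|n|}(t)$ such that
\[
\Big\|\theta(\cdot,t)-\theta_--\sgn(n)\sum_{j=1}^{|n|}\Big(\brt(\cdot-a_j(t))+\frac\pi2\Big)\Big\|_{H^1}+\|\partial_t\theta(\cdot,t)\|_{L^2}\longrightarrow0
\]
as $t\to\infty$. If $|n|\le1$, the convergence is exponential, and $a_1$ can be taken constant when $|n|=1$. If $|n|\ge2$, then $C^{-1}t^{1/4}\le a_{j+1}(t)-a_j(t)\le Ct^{1/4}$ for large $t$.
\end{theorem}

Both theorems depend on the following classification.

\begin{theorem}[Stationary solutions]\label{thm:stat}
Let $\cQ\ge1$. Every solution $\theta\in X$ of \eqref{eq:EL} is either constant or of the form $\pi l\pm\brt(\cdot-a)$ with $l\in\Z$ and $a\in\R$.
\end{theorem}

\begin{remark}
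We do not settle the range $0<\cQ<1$. The restriction $\cQ\ge1$ is used only in Section \ref{sec:stat}, to exclude monotone stationary solutions of degree $|n|\ge2$.
\end{remark}

\section{Strategy of the proof}\label{sec:strategy}

The proof has four steps.
\begin{enumerate}
\item[(a)] A maximum principle in the half-plane shows that stationary solutions are monotone.
\item[(b)] We write $u$ as the potential of a charge density. The charges of consecutive walls alternate in sign, and universal pointwise bounds show that their sizes differ by a factor less than $1.92$. For a suitably defined closest pair of walls, repulsion then exceeds all attraction. Hence a stationary solution contains only one wall.
\item[(c)] By dissipation and (b), every solution of \eqref{eq:dyn} approaches a sum of distant walls and antiwalls. If there are at least two, a \L ojasiewicz inequality shows that all their distances grow like $t^{1/4}$.
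\item[(d)] To leading order, the smallest distance between a wall and an adjacent antiwall cannot grow. This contradicts (c) unless all walls have the same orientation.
\end{enumerate}

\section{Stationary solutions}\label{sec:stat}

This section proves Theorem \ref{thm:stat}. Throughout, $\theta\in X$ is a nonconstant solution of \eqref{eq:EL}. The function $P=\theta'^2-u^2$ vanishes at infinity and satisfies
\begin{equation}\label{eq:Pprime}
P'=2\ep\,u'\Lambda u .
\end{equation}

\subsection{Monotonicity}

\begin{lemma}\label{lem:mono}
The derivative $\theta'$ has no zeros.
\end{lemma}

\begin{proof}
Let $U$ and $\widetilde P$ be the Poisson extensions of $u$ and $P$ to $y>0$. Then
\[
\nabla\widetilde P=\ep\,(-2U_xU_y,\;U_x^2-U_y^2).
\]
Indeed, both sides are curl-free and divergence-free and vanish at infinity, and their first components agree on $y=0$ by \eqref{eq:Pprime}. Put $r=\ep+y$, $Z=U/r-U_y$ and $H=\widetilde P+\ep U^2/r$. Then $H(x,0)=\theta'(x)^2$, and direct computation gives
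\[
H_x=2\ep U_xZ,\qquad H_y=\ep(U_x^2-Z^2),\qquad \Delta H=\frac{2\ep}{r}(U_x^2+Z^2)=\frac2r|\nabla H| .
\]
So $H$ solves a linear elliptic equation with bounded drift. It is nonconstant, nonnegative on the boundary, and tends to $0$ at infinity. Hence $H>0$ for $y>0$. At a zero of $\theta'$, Hopf's lemma would give $H_y>0$. But $U_x=0$ at such a point, so $H_y\le0$.
\end{proof}

Replacing $\theta$ by $-\theta$ if necessary, we assume $\theta'>0$. Let $k\ge1$ be the degree. There are $k$ points $a_1<\dots<a_k$, the \emph{cores}, at which $u=\pm1$. The signs $\sigma_j=u(a_j)$ alternate. Let $x_j$ be the zero of $u$ in $(a_j,a_{j+1})$, and set $x_0=-\infty$ and $x_k=\infty$.

The intervals from $a_j$ to $x_{j-1}$ and from $a_j$ to $x_j$ are the \emph{flanks} of $a_j$. On a given flank we use the symmetries $\theta\mapsto\theta+\pi$ and $\theta(x)\mapsto-\theta(-x)$ to arrange that the core $a$ is its left end and that $\theta$ increases from $0$ to $\frac\pi2$.

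\subsection{Pointwise bounds}

\begin{lemma}\label{lem:point}
On every flank, $P(a)\ge0$ and
\begin{gather}
\theta'\le\tfrac\pi2,\qquad P\le\tfrac14+1.34\,u,\qquad P\le P(a)+\tfrac14(1-u)^3,\label{eq:speed}\\
\tfrac95\big(u-\tfrac23\big)\le h\le\tfrac32(1+u).\label{eq:field}
\end{gather}
\end{lemma}

\begin{proof}
For $\tau>0$ let
\[
\alpha_\pm(x)=u(x)-\tau\int_0^\infty u(x\pm s)e^{-\tau s}\,ds=\mp\int_0^\infty u'(x\pm s)e^{-\tau s}\,ds .
\]
Integrate \eqref{eq:Pprime} over $(-\infty,x)$, and recall that $\Lambda u$ is the Hilbert transform of $u'$. By antisymmetry of that transform,
\begin{equation}\label{eq:Prep}
P(x)=-\frac{2\ep}\pi\iint_{s<x<y}\frac{u'(s)u'(y)}{y-s}\,ds\,dy=\frac{2\ep}\pi\int_0^\infty\alpha_-(x)\alpha_+(x)\,d\tau .
\end{equation}

Let $K=\sup\theta'$. Since $u(a\pm s)\ge\cos\min\{Ks,\pi\}$, we have
\[
0\le\alpha_\pm(a)\le\beta(\tau/K),\qquad \beta(\tau):=\int_0^\pi e^{-\tau s}\sin s\,ds=\frac{1+e^{-\pi\tau}}{1+\tau^2}.
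\]
In particular $P(a)\ge0$. The same bound holds for $|\alpha_\pm|$ at every core.

Let $x=a+D$ lie on the flank, and abbreviate $u=u(x)$ and $\beta=\beta(\tau/K)$. Since $u'\le0$ on $[a,x]$,
\[
\alpha_-(x)\le e^{-\tau D}(\alpha_-(a)-1+u),\qquad \alpha_+(x)\le e^{\tau D}\alpha_+(a),\qquad\alpha_+(x)\le1+u .
\]
Therefore, if both $\alpha_\pm(x)$ are positive,
\begin{equation}\label{eq:pp}
\alpha_-(x)\alpha_+(x)\le(\alpha_-(a)-1+u)^+\min\{\alpha_+(a),1+u\}.
\end{equation}
If both are negative, there is a next core, at some distance $D'$ to the right of $x$. Then $\alpha_+(x)\ge e^{-\tau D'}(1+u-\beta)$ and $\alpha_-(x)\ge u-1$, so
\begin{equation}\label{eq:nn}
\alpha_-(x)\alpha_+(x)\le(1-u)(\beta-1-u)^+ .
\end{equation}
In all cases the product is at most $(\beta-1+u)^+\min\{\beta,1+u\}$. Considering $\beta\le1$ and $\beta\ge1$ separately, we obtain
\begin{equation}\label{eq:all}
\alpha_-(x)\alpha_+(x)\le\min\Big\{\beta^2,\ (\beta-1)^++u\big[\beta^2-((\beta-1)^+)^2\big]\Big\}.
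\end{equation}

In terms of the sine and cosine integrals,
\[
\int_0^\infty\beta(\tau)^2d\tau=\int_0^\pi\!\!\int_0^\pi\frac{\sin s\sin s'}{s+s'}\,ds\,ds'
=\mathrm{Si}(\pi)-\tfrac12\mathrm{Si}(2\pi)+\pi\big(\mathrm{Ci}(\pi)-\mathrm{Ci}(2\pi)\big)<1.446 .
\]
By \eqref{eq:Prep} and \eqref{eq:all}, $K^2\le1+1.446\cdot2K/\pi$. This forces $K<\frac\pi2$, and so $2\ep K/\pi\le1$.

The function $\beta$ is convex and decreasing, with $\beta(0)=2$, $\beta'(0)=-\pi$ and $\beta(\frac12)<1$. Hence
\[
(1-\pi\tau)^+\le(\beta(\tau)-1)^+\le(1-2\tau)^+ .
\]
Now \eqref{eq:all} gives $P\le\frac14+(1.446-\frac1{3\pi})u\le\frac14+1.34u$. Likewise \eqref{eq:pp} and \eqref{eq:nn} give
\[
P\le P(a)+(1-u)\int_0^\infty(1-u-2\tau)^+d\tau=P(a)+\tfrac14(1-u)^3 .
\]
This proves \eqref{eq:speed}.

For \eqref{eq:field}, let $\lambda=\max\{1,\frac2\pi\|u''\|_\infty^{1/2}\}$. We use
\[
\Lambda u(x)=\frac1\pi\int_0^\infty\frac{2u(x)-u(x+s)-u(x-s)}{s^2}\,ds,\qquad
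\int_0^\infty\frac{\min\{As^2,B\}}{s^2}\,ds=2\sqrt{AB}.
\]
The first numerator has modulus at most $\frac{\pi^2}4\lambda^2s^2$ and lies between $-2(1-u)$ and $2(1+u)$. For $s\le2$ it is even at least $-(1-u)$, because $\theta'\le\frac\pi2$ implies $u(x+s)\le u(x)$. Consequently
\begin{equation}\label{eq:Lam}
-\lambda\sqrt{1-u}-\frac{1-u}{2\pi}\le\ep\Lambda u\le\lambda\sqrt{2(1+u)} .
\end{equation}
Inserting this in $u''=-u\theta'^2+(1-u^2)h$ yields
\[
u''\le(1-u^2)(u+2\lambda)\le2.39\lambda,\qquad -u''\le\tfrac{\pi^2}4u+2.32\lambda(1-u).
\]
Thus $|u''|\le\frac{\pi^2}4\lambda$ on every flank, which forces $\lambda=1$. Finally, \eqref{eq:field} follows from \eqref{eq:Lam} and the tangent line bounds $\sqrt{2(1+u)}\le\frac12(3+u)$ and $\sqrt{1-u}\le1.025-0.625u$.
\end{proof}

\subsection{The charge of a wall}
Define the \emph{charge density}
\begin{equation}\label{eq:g}
g=(-\partial_x^2+\cT)u=u\,(\theta'^2+uh)\in L^1 .
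\end{equation}
On a flank we use $\theta\in[0,\frac\pi2]$ as the independent variable. We write $w(\theta)=\theta'$ and $\Gamma(\theta)=\int_a^xg$.

\begin{lemma}\label{lem:charge}
On every flank, $0\le\Gamma\le2.82$ and $\Gamma(\frac\pi2)\ge1.53$. Moreover, for $0<\theta_1\le\theta_2\le\frac\pi2$,
\begin{equation}\label{eq:incr}
-0.11\le\Gamma(\theta_2)-\Gamma(\theta_1)\le w(\theta_1)\frac{\cos^2\theta_1}{\sin\theta_1}.
\end{equation}
\end{lemma}

\begin{proof}
For a function $w$ with $w(0)=w_0$ and $w-w_0=O(\theta^2)$, set
\[
\Gamma[w](\theta)=\frac{w_0-w(\theta)\cos^2\theta}{\sin\theta}+\int_0^\theta(w_0-w(\phi))\frac{\cos\phi}{\sin^2\phi}\,d\phi .
\]
For fixed $w_0$, this expression decreases when $w$ increases. Where $w>0$, put $h_w=\frac12\,d(w^2)/du$. Differentiation gives
\begin{equation}\label{eq:dGamma}
\frac{d\,\Gamma[w]}{d\theta}=\frac{u(w^2+uh_w)}{w}=\frac{h_w}w+\frac{d(w\sin\theta)}{d\theta}.
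\end{equation}
For our solution $h_w=h$ by \eqref{eq:EL}, so $\Gamma=\Gamma[w]$.

\emph{Lower bound.} Let $\tilde w=(u^2+P(a))^{1/2}$. Then $h_{\tilde w}=u$, and \eqref{eq:dGamma} gives $d\Gamma[\tilde w]/d\theta\ge2u^2$. By \eqref{eq:speed}, $w\le\tilde w+(1-u)^3/(8u)$. Therefore
\[
\Gamma(\theta)\ge\theta+\sin\theta\cos\theta-\frac{(1-u)^3u}{8\sin\theta}-\frac18\int_0^\theta\frac{(1-\cos\phi)^3}{\sin^2\phi}\,d\phi .
\]
The right side is nonnegative because $(1-u)^3\le\sin^2\theta$. At $\theta=\frac\pi2$ it equals $\frac\pi2-\frac18(5-\frac{3\pi}2)>1.53$.

\emph{Upper bound.} Define $b$ by $(1+b)^2=4-\frac23w_0^2$. Since $1\le w_0\le\frac\pi2$, we have $0.53<b<1$. By \eqref{eq:field}, $w\ge\hat w$, where
\[
\hat w^2=\tfrac32\big((1+u)^2-(1+b)^2\big)^+,\qquad \hat w(0)=w_0 .
\]
The function $\Gamma[\hat w]$ increases until $u=b$ and is constant afterwards. By \eqref{eq:dGamma} and Jensen's inequality for a concave function,
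\[
\Gamma\le\sqrt{\tfrac32}\int_b^1\sqrt{\frac{1+u}{2+u+b}}\,\frac{du}{\sqrt{(1-u)(u-b)}}\le\pi\sqrt{\tfrac32}\sqrt{\frac{3+b}{5+3b}}<2.82 .
\]

\emph{Increments.} We have
\[
\Gamma(\theta_1)-\Gamma(\theta_2)=\Big[w\frac{\cos^2\theta}{\sin\theta}\Big]_{\theta_1}^{\theta_2}+\int_{\theta_1}^{\theta_2}w\frac{\cos\theta}{\sin^2\theta}\,d\theta ,
\]
which gives the upper bound in \eqref{eq:incr}. For $\theta\ge\theta_1$, the lower bound in \eqref{eq:field} implies
\[
w(\theta)\le w(\theta_1)+\sqrt{9/5}\,(\tfrac23-u)^+ .
\]
The first term contributes $w(\theta_1)(\sin\theta_1-\sin\theta_2)\le0$. The second contributes at most
\[
\sqrt{9/5}\,\max_{0\le v\le2/3}\Big(\arcsin\tfrac23-\arcsin v-(\tfrac23-v)\sqrt{1-v^2}\Big).
\]
The maximum is attained at $v=\frac13$, and this quantity is less than $0.102$.
\end{proof}

\subsection{Balance of forces}
By \eqref{eq:g}, $u=G*g$, where $G$ has symbol $(1+\ep|\xi|+\xi^2)^{-1}$. Rotating the contour of the Fourier integral gives the known representation (cf.\ \cite{GC04,CM13})
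\begin{equation}\label{eq:G}
G(x)=\frac\ep\pi\int_0^\infty e^{-\tau|x|}\,\tau W_\ep(\tau)\,d\tau,\qquad W_\ep(\tau)=\frac1{(1-\tau^2)^2+\ep^2\tau^2}.
\end{equation}
For $z\in\R$ put
\[
L(z,\tau)=\int_{-\infty}^zg(x)e^{-\tau(z-x)}dx,\qquad R(z,\tau)=\int_z^\infty g(x)e^{-\tau(x-z)}dx .
\]
On one hand, $\int_{-\infty}^zgu'=\frac12(\theta'^2-u'^2)(z)=\frac12\theta'^2u^2(z)$. On the other hand, $u'=G'*g$ with $G'$ odd and bounded, so only the charge to the right of $z$ contributes to $u'$ in this integral. Hence
\begin{equation}\label{eq:force}
\int_0^\infty L(z,\tau)R(z,\tau)\,\tau^2W_\ep(\tau)\,d\tau=\frac\pi{2\ep}\,\theta'(z)^2u(z)^2\ge0 .
\end{equation}
In words, the two sides of a point never repel each other.

Suppose from now on that $k\ge2$, and let $M(x)=\int_{-\infty}^xg$. For $1\le j<k$, let $z_j$ maximize $\sigma_jM$ on $[a_j,a_{j+1}]$. Set $z_0=-\infty$, $z_k=\infty$ and
\[
c_j=\sigma_j\big(M(z_j)-M(z_{j-1})\big),\qquad 1\le j\le k .
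\]

\begin{lemma}\label{lem:swing}
We have $3.06\le c_j\le5.86$. On $(z_{j-1},z_j)$, the function $M$ lies between $M(z_{j-1})$ and $M(z_j)$.
\end{lemma}

\begin{proof}
On both flanks that meet at $x_j$ we have
\begin{equation}\label{eq:MG}
\sigma_j\big(M(x)-M(x_j)\big)=\Gamma(\theta)-\Gamma(\tfrac\pi2),
\end{equation}
where $\Gamma$ and $\theta$ refer to the flank containing $x$. By Lemma \ref{lem:charge}, $\sigma_j(M(z_j)-M(x))$ lies in $[0,2.93]$ for $x\in[a_j,a_{j+1}]$. It is at least $1.53$ at both cores.

The same bounds hold on the two unbounded flanks, provided $M$ lies between its limits at $\pm\infty$. If it did not, $M$ would have a global extremum at some $z\in\R$. Now
\[
L(z,\tau)=\tau\int_0^\infty(M(z)-M(z-s))e^{-\tau s}ds,\qquad R(z,\tau)=-\tau\int_0^\infty(M(z)-M(z+s))e^{-\tau s}ds .
\]
Moreover, $M$ is not constant on a half-line, because $gu'=\frac12(\theta'^2u^2)'$ and $\theta'u$ vanishes only at the $x_j$. So $LR<0$ at $z$, contradicting \eqref{eq:force}.

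Adding the bounds on the two sides of $a_j$ gives the estimate for $c_j$. The last claim follows from $2.93<c_j$.
\end{proof}

We measure the distance between walls through the quantities
\[
A_j^+(\tau)=\frac{\sigma_j}{c_j}\int_{z_{j-1}}^{z_j}g\,e^{-\tau(z_j-x)}dx\quad(j<k),\qquad
A_j^-(\tau)=\frac{\sigma_j}{c_j}\int_{z_{j-1}}^{z_j}g\,e^{-\tau(x-z_{j-1})}dx\quad(j>1),
\]
and $q_j=A_j^+A_{j+1}^-$ for $1\le j<k$. For two point charges at distance $D$, one would have $q_j=e^{-\tau D}$.

\begin{lemma}\label{lem:q}
The functions $A_j^\pm$ are continuous, take values in $(0,1]$, and tend to $1$ as $\tau\to0$. Moreover:
\begin{itemize}
\item[(a)] $q_j(\tau)^{1/\tau}$ is nondecreasing in $\tau$;
\item[(b)] $A_j^+A_j^-\ge e^{-\tau(z_j-z_{j-1})}$ for $1<j<k$;
\item[(c)] $q_j(\tau)<e^{-\sqrt3}$ for $\tau\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell(s)=\sigma_j(M(z_j)-M(z_j-s))/c_j$ for $0\le s\le z_j-z_{j-1}$, and $\ell(s)=1$ for larger $s$. By Lemma \ref{lem:swing}, $0\le\ell\le1$. With $y=e^{-\tau s}$,
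\[
A_j^+(\tau)=\tau\int_0^\infty\ell(s)e^{-\tau s}ds=\int_0^1\ell\,dy .
\]
There is a symmetric formula for $A_j^-$, and the first assertions follow.

(a) Let $A=A_j^+(\tau)$ and $p\ge1$. Among functions with values in $[0,1]$ and integral $A$, the integral against an increasing weight is smallest for the indicator of $[0,A]$. Hence $A_j^+(p\tau)=\int_0^1\ell\,py^{p-1}dy\ge A^p$. The same holds for $A_{j+1}^-$.

(b) Put $y_0=e^{-\tau(z_j-z_{j-1})}$. The same principle gives
\[
A_j^-(\tau)=y_0+y_0\int_0^1\frac{1-\ell}{y^2}\,dy\ge y_0+y_0\int_A^1\frac{dy}{y^2}=\frac{y_0}A .
\]

(c) Consider either flank ending at $x_j$, and let $c\in\{c_j,c_{j+1}\}$ belong to its core. Let $s$ be the signed distance from $x_j$ towards that core, and put $\varphi=\frac\pi2-\theta$. Since $1.34\sin\varphi\le1.16\varphi+0.07$, the bound \eqref{eq:speed} gives $w\le0.58+\varphi$. Therefore
\[
\varphi\le\bar\varphi(s):=0.58(e^s-1).
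\]
Define $s_1$ by $\bar\varphi(s_1)=1$, and let $s_2=s_1+1-\frac2\pi$. As $w\le\frac\pi2$, the core is at distance at least $s_2$ from $x_j$. Define a nondecreasing function $\bar\ell$ by
\[
c\,\bar\ell(s)=\begin{cases}0,&s<0,\\ \min\big\{(0.58+\bar\varphi)\sin^2\bar\varphi/\cos\bar\varphi,\ c-1.53\big\},&0\le s<s_1,\\ c-1.53,&s_1\le s<s_2,\\ c,&s\ge s_2 .\end{cases}
\]
By \eqref{eq:MG} and Lemmas \ref{lem:charge} and \ref{lem:swing}, the function $\ell$ of this wall, evaluated at the point with coordinate $s$, is at most $\bar\ell(s)+0.11/c$. If $z_j$ lies on this flank, it is at most $\bar\ell(s)$.

Since $\bar\ell$ is nondecreasing, $\tau\int\bar\ell e^{-\tau s}ds$ is nonincreasing in $\tau$. For $\tau\ge1$ it is therefore at most
\[
e^{-s_1}+\frac{J-1.53(e^{-s_1}-e^{-s_2})}c,\qquad J=\int_0^1\frac{\sin^2\varphi}{\cos\varphi}\,\frac{0.58}{0.58+\varphi}\,d\varphi .
\]
Here $e^{-s_1}<0.3671$ and $1.53(e^{-s_1}-e^{-s_2})>0.171$. The integrand of $J$ is convex, since $\sec\varphi-\cos\varphi$ has nonnegative Taylor coefficients starting at order two. The trapezoidal rule with step $\frac14$ thus gives $J<0.176$. So the whole expression is less than $0.37$.

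By symmetry we may assume $z_j=x_j-D$ with $D\ge0$. For $\tau\ge1$ we have shown that
\[
A_j^+\le\min\{1,\,0.37e^{\tau D}\},\qquad A_{j+1}^-\le0.37e^{-\tau D}+\tfrac{0.11}{3.06}.
\]
Hence $q_j\le0.37^2+0.036<0.173<e^{-\sqrt3}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:stat}]
By Lemma \ref{lem:mono} and Proposition \ref{prop:wall}, it suffices to exclude $k\ge2$.

\emph{Step 1: the closest pair.} Let $\tau_0$ be the largest $\tau$ with $\max_iq_i(\tau)=e^{-\sqrt3}$, and let $j$ attain the maximum at $\tau_0$. By Lemma \ref{lem:q}(c), $0<\tau_0<1$. Put $\ell_0=\sqrt3/\tau_0>\sqrt3$. By Lemma \ref{lem:q}(a), for every $i$,
\begin{equation}\label{eq:qq}
q_i\le e^{-\ell_0\tau}\quad\text{if }\tau\le\tau_0,\qquad q_i\le e^{-\sqrt3}\ \text{ and }\ q_j\ge e^{-\ell_0\tau}\quad\text{if }\tau\ge\tau_0 .
\end{equation}

\emph{Step 2: screening.} Write
\[
L(z_i,\tau)=3.06\,\sigma_iA_i^+y_i,\qquad R(z_i,\tau)=3.06\,\sigma_{i+1}A_{i+1}^-y_i' .
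\]
Then \eqref{eq:force} at $z_j$ reads
\begin{equation}\label{eq:contra}
\int_0^\infty q_j\,y_jy_j'\,\tau^2W_\ep(\tau)\,d\tau\le0 .
\end{equation}
Let $\rho=1.92$ and $\hat c_i=c_i/3.06\in[1,\rho]$. We have $y_1=\hat c_1$ and $y_i=\hat c_i-\vartheta_iy_{i-1}$. By Lemma \ref{lem:q}(b),
\[
0\le\vartheta_i=e^{-\tau(z_i-z_{i-1})}A_{i-1}^+/A_i^+\le q_{i-1}.
\]
The $y_i'$ obey a recursion of the same kind, starting from the right. If all $q_i(\tau)\le q<1$, induction shows that all $y_i$ and $y_i'$ lie in
\[
[1-\rho q,\ \rho]\quad\text{if }\rho q\le1,\qquad\qquad\Big[-\frac{\rho q-1}{1-q^2},\ \frac{\rho-q}{1-q^2}\Big]\quad\text{if }\rho q>1 .
\]
Put $\zeta=\ell_0\tau$. Together with \eqref{eq:qq}, this gives
\begin{equation}\label{eq:yy}
q_jy_jy_j'\ge\begin{cases}-\dfrac{\rho^2+1-2\rho\cosh\zeta}{4\sinh^2\zeta},&0<\zeta\le\log\rho,\\[2mm] 0,&\log\rho\le\zeta\le\sqrt3,\\[1mm] (1-\rho e^{-\sqrt3})^2e^{-\zeta},&\zeta\ge\sqrt3 .\end{cases}
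\end{equation}

\emph{Step 3: repulsion wins.} The integrand in \eqref{eq:contra} can be negative only for $\tau\le\tau_0/2$. The ratio $W_\ep/W_1$ is a nonincreasing function of $|\tau-1/\tau|$. Since $\tau_0<1$, its values on $[\tau_0,2\tau_0]$ are at least as large as its values on $(0,\tau_0/2]$. It is therefore enough to show that, with the weight $\zeta^2W_1(\zeta/\ell_0)\,d\zeta$, the integral of the right side of \eqref{eq:yy} over $(0,2\sqrt3)$ is positive.

We have $W_1(\tau)=(1+\tau^2)/(1+\tau^6)$, so
\[
W_1(\zeta/\ell_0)\le1+\zeta^2/3\le(\sinh\zeta/\zeta)^2 .
\]
The negative part therefore has modulus at most
\[
\frac14\int_0^{\log\rho}(\rho^2+1-2\rho\cosh\zeta)\,d\zeta=\frac{(\rho^2+1)\log\rho-(\rho^2-1)}4<0.093 .
\]
Next, $W_1\ge1=W_1(1)$ on $[0,1]$, and $W_1$ decreases on $[1,\infty)$. Thus $W_1(\zeta/\ell_0)\ge W_1(\zeta/\sqrt3)$ for $\zeta\ge\sqrt3$. Also $\tau^2W_1(\tau)=(1+(\tau-1/\tau)^2)^{-1}\ge2-\tau$ on $[1,2]$. The positive part is therefore at least
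\[
(1-\rho e^{-\sqrt3})^2\,3\sqrt3\int_1^2(2-\tau)e^{-\sqrt3\tau}d\tau=(1-\rho e^{-\sqrt3})^2\sqrt3\,e^{-\sqrt3}\big(\sqrt3-1+e^{-\sqrt3}\big)>0.121 .
\]
This contradicts \eqref{eq:contra}.
\end{proof}

\section{Almost stationary configurations}\label{sec:almost}

Fix $\theta_-\in\frac\pi2+\pi\Z$, an integer $N\ge0$ and orientations $\iota_1,\dots,\iota_N\in\{\pm1\}$. For $a_1<\dots<a_N$ put
\[
\theta_j=\brt(\cdot-a_j),\qquad\Theta_a=\theta_-+\sum_{j=1}^N\iota_j\big(\theta_j+\tfrac\pi2\big),\qquad d=\min_j(a_{j+1}-a_j),
\]
with $d=\infty$ if $N\le1$. Near $a_j$, the function $\Theta_a$ is close to $\iota_j\theta_j+\pi n_j$ for some integer $n_j$. We now write $\sigma_j=(-1)^{n_j}$. Since $n_{j+1}-n_j=\frac12(\iota_j+\iota_{j+1})$,
\begin{equation}\label{eq:signs}
\sigma_{j+1}=\sigma_j\quad\Longleftrightarrow\quad\iota_{j+1}=-\iota_j .
\end{equation}
Define the interaction forces
\[
F_j(a)=\kappa\sum_{l\ne j}\frac{\sigma_j\sigma_l}{(a_l-a_j)^3},\qquad\kappa=\frac{2\ep}\pi\Big(\int_\R\cos\brt\Big)^2 .
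\]
This section proves the following two results.

\begin{proposition}\label{prop:PS}
Let $\theta^p\in X$ be a sequence with bounded energy, a common limit $\theta_-$, and $\nabla\cE(\theta^p)\to0$ in $H^{-1}$. Along a subsequence there are $N$, $\iota$ and $a^p$ such that $d\to\infty$ and $\|\theta^p-\Theta_{a^p}\|_{H^1}\to0$.
\end{proposition}

\begin{proposition}\label{prop:est}
Let $\theta=\Theta_a+\eta$ with $\ip{\eta}{\theta_j'}=0$ for all $j$, and let $\delta=\|\nabla\cE(\theta)\|_{H^{-1}}$. As $\|\eta\|_{H^1}+1/d\to0$,
\begin{gather}
\|\eta\|_{H^1}\lesssim\delta+d^{-3/2},\qquad\cE(\theta)-N\cE(\brt)\lesssim\delta^2+d^{-2},\label{eq:eta}\\
d^{-3}\lesssim\delta,\qquad\iota_j\ip{\nabla\cE(\theta)}{\theta_j'}=F_j(a)+o(\delta).\label{eq:F}
\end{gather}
The constants depend only on $\ep$ and $N$.
\end{proposition}

\subsection{Basic properties}
The linearization of $\nabla\cE$ at $\theta\in X$ is
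\[
\cL_\theta\phi=-\phi''+\sin\theta\,\cT(\phi\sin\theta)-uh\phi .
\]
On sets of bounded energy the following statements hold uniformly. The map $\theta\mapsto h\sin\theta$ is Lipschitz from the $H^1$ distance to $L^2$. The operator $\cL_\theta+\partial_x^2$ is bounded from $H^1$ to $L^2$, and by duality from $L^2$ to $H^{-1}$. Since $\cT\ge1$ and $u^2+|uh|$ is bounded in $L^1$,
\begin{equation}\label{eq:garding}
\ip{\cL_\theta\phi}{\phi}\ge\|\phi\|_{H^1}^2-C\|\phi\|_{L^\infty}^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:cont}
\theta^p\to\theta\text{ in }H^1_{\rm loc}\text{ with bounded energy}\quad\Longrightarrow\quad\cL_{\theta^p}\phi\to\cL_\theta\phi\text{ in }H^{-1}
\end{equation}
for every $\phi\in H^1$. It suffices to check this for $\phi\in C_c^\infty$. Then $\phi\sin\theta^p$ converges in $H^1$, while $u^ph^p\phi$ converges weakly in $L^2$ with fixed compact support.

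The kernel of $\cL_{\brt}$ in $H^1$ is spanned by $\brt{}'$. We recall the argument of \cite{CMO07}. The function $\sin\brt$ vanishes only at $0$ and solves $f''+(\brt{}'^2+uh)f=0$. Hence $\int\phi'^2\ge\int(\brt{}'^2+uh)\phi^2$ whenever $\phi(0)=0$, so $\ip{\cL_{\brt}\phi}{\phi}>0$ for such $\phi\ne0$. Since $\cL_{\brt}\brt{}'=0$ and $\brt{}'(0)>0$, the claim follows.

\begin{lemma}\label{lem:ansatz}
Let $u_j=\cos\theta_j$ and $e=\cos\Theta_a-\sum_j\sigma_ju_j$. For $d\ge1$,
\[
\|e\|_{H^1}+\|\nabla\cE(\Theta_a)\|_{L^2}\lesssim d^{-3/2},\qquad|\cE(\Theta_a)-N\cE(\brt)|\lesssim d^{-2}.
\]
\end{lemma}

\begin{proof}
For the single wall, $|g|\lesssim u\lesssim\langle x\rangle^{-2}$. By \eqref{eq:G}, both $G'$ and the regular part $G''+\delta_0$ of $G''$ are integrable and $O(|x|^{-2})$ at infinity. Since $u'=G'*g$ and $h=(G''+\delta_0)*g$, it follows that $\brt{}'+|h|\lesssim\langle x\rangle^{-2}$.

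Let $h_j=\cT u_j$. On the set where $a_j$ is the nearest center, the functions
\[
e,\qquad e',\qquad\iota_j\sin\theta_j-\sigma_j\sin\Theta_a,\qquad h_l\quad(l\ne j)
\]
are therefore $O(\sum_{l\ne j}\langle x-a_l\rangle^{-2})$. This bound is $O(d^{-2})$ in $L^\infty$ and $O(d^{-3/2})$ in $L^2$. The lemma now follows from the identities
\begin{gather*}
\nabla\cE(\Theta_a)=\sum_j(\iota_j\sin\theta_j-\sigma_j\sin\Theta_a)h_j-\sin\Theta_a\,\cT e,\\
\cE(\Theta_a)-N\cE(\brt)=\sum_{j<l}\big(\iota_j\iota_l\ip{\theta_j'}{\theta_l'}+\sigma_j\sigma_l\ip{u_j}{h_l}\big)+\sum_j\sigma_j\ip{h_j}{e}+\tfrac12\ip{e}{\cT e}.\qedhere
\end{gather*}
\end{proof}

\subsection{Compactness and interaction}

\begin{proof}[\bf Proof of Proposition \ref{prop:PS}]
Any sequence of translates of $\theta^p$ has a subsequence which converges modulo $2\pi$, locally uniformly, to a solution of \eqref{eq:EL} in $X$. By Theorem \ref{thm:stat}, the limit is a constant or a single wall.

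Choose a maximal $1$-separated subset $a^p$ of $\{\theta^p\in\pi\Z\}$. Its cardinality is bounded, because $\cos\theta^p$ is bounded in $H^1$. So we may assume that it equals a fixed $N$. Along a subsequence, $\theta^p(\cdot+a_j^p)$ converges to $\iota_j\brt+\pi n_j$. A wall has only one core, so $d\to\infty$.

Suppose that the distance from $x^p$ to $a^p$ tends to infinity. Then every limit of $\theta^p(\cdot+x^p)$ is constant. Otherwise $\theta^p$ would cross $\pi\Z$ at bounded distance from $x^p$, contrary to maximality. Thus, far from the points $a^p_j$, the function $\theta^p$ stays uniformly close to $\frac\pi2+\pi\Z$. By continuity, $\eta^p=\theta^p-\Theta_{a^p}$ tends to $0$ uniformly.

In particular $|\eta^p|\lesssim|\cos\theta^p|+|\cos\Theta_{a^p}|$, so $\eta^p$ is bounded in $H^1$. Integrating \eqref{eq:garding} along the segment from $\Theta_{a^p}$ to $\theta^p$ and using Lemma \ref{lem:ansatz}, we get
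\[
\|\eta^p\|_{H^1}^2\le\ip{\nabla\cE(\theta^p)-\nabla\cE(\Theta_{a^p})}{\eta^p}+C\|\eta^p\|_{L^\infty}^2\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:est}]
\emph{Step 1: proof of \eqref{eq:eta}.} Suppose the first bound fails along a sequence. By Lemma \ref{lem:ansatz}, the functions $\phi=\eta/\|\eta\|_{H^1}$ satisfy $\int_0^1\cL_{\Theta_a+s\eta}\phi\,ds\to0$ in $H^{-1}$. By \eqref{eq:garding}, $|\phi|\ge c>0$ at some point.

If this point stays at bounded distance from some $a_j$, translate by $a_j$. By \eqref{eq:cont}, we obtain a nonzero weak limit in $\ker\cL_{\brt}$ that is orthogonal to $\brt{}'$. Otherwise, translate by the point itself to obtain a nonzero element of $\ker(-\partial_x^2+\cT)$. Both are impossible. The second bound in \eqref{eq:eta} follows from the first, by Taylor expansion at $\Theta_a$ and Lemma \ref{lem:ansatz}.

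\emph{Step 2: regularization.} Let $\psi=(1-\partial_x^2)^{-1}\nabla\cE(\theta)$ and $\tilde\theta=\theta-\psi$, and define $\tilde u$, $\tilde h$ accordingly. Then $\|\psi\|_{H^1}=\delta$ and
\[
\nabla\cE(\tilde\theta)=\psi+h\sin\theta-\tilde h\sin\tilde\theta=O_{L^2}(\delta).
\]
In particular $\tilde\theta'\in H^1$. By \eqref{eq:cont} and $\cL_{\brt}\brt{}'=0$,
\[
\ip{\nabla\cE(\theta)-\nabla\cE(\tilde\theta)}{\theta_j'}=\int_0^1\ip{\psi}{\cL_{\tilde\theta+s\psi}\theta_j'}\,ds=o(\delta).
\]
Fix a smooth $\chi_0$ equal to $1$ on $(-\infty,-\frac14]$ and to $0$ on $[\frac14,\infty)$. For $1\le i<N$ let $\chi(x)=\chi_0\big((x-\frac12(a_i+a_{i+1}))/d\big)$, and for $i=N$ let $\chi=1$. Then $\chi\tilde\theta'-\sum_{j\le i}\iota_j\theta_j'\to0$ in $L^2$, and therefore
\begin{equation}\label{eq:loc}
\sum_{j\le i}\iota_j\ip{\nabla\cE(\theta)}{\theta_j'}=\ip{\nabla\cE(\tilde\theta)}{\chi\tilde\theta'}+o(\delta).
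\end{equation}

\emph{Step 3: the force.} Symmetrizing the Hilbert transform and integrating by parts gives
\begin{gather*}
\ip{\nabla\cE(\tilde\theta)}{\chi\tilde\theta'}=\frac12\int\chi'(\tilde\theta'^2-\tilde u^2)\,dx+\frac\ep{2\pi}\iint\mathcal K(x,y)\tilde u(x)\tilde u(y)\,dx\,dy,\\
\mathcal K(x,y)=\partial_x\partial_y\frac{\chi(x)-\chi(y)}{x-y}.
\end{gather*}
For $i=N$ this vanishes, as does $\sum_jF_j$. For $i<N$, the first term is $O(d^{-1}(\delta^2+d^{-3}))$ by \eqref{eq:eta}, and scaling gives
\[
|\mathcal K|\lesssim d^{-1}(d+|x-y|)^{-2},\qquad|\nabla\mathcal K|\lesssim d^{-4}.
\]
Write $\tilde u=\sum_j\sigma_ju_j+\tilde e$, where $\|\tilde e\|_{L^2}\lesssim\delta+d^{-3/2}$. The terms containing $\tilde e$ are bounded by a multiple of
\[
d^{-5/2}\|\tilde e\|_{L^2}+d^{-2}\|\tilde e\|_{L^2}^2=o(\delta+d^{-3}).
\]
By dominated convergence, $\iint\mathcal Ku_ju_l=(\int\cos\brt)^2\,\mathcal K(a_j,a_l)+o(d^{-3})$. Finally, $\mathcal K(a_j,a_l)$ equals $2|a_l-a_j|^{-3}$ if $a_j$ and $a_l$ lie on opposite sides of the $i$-th gap, and $0$ otherwise. So \eqref{eq:loc} becomes
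\[
\sum_{j\le i}\iota_j\ip{\nabla\cE(\theta)}{\theta_j'}=\kappa\sum_{j\le i<l}\frac{\sigma_j\sigma_l}{(a_l-a_j)^3}+o(\delta+d^{-3})=\sum_{j\le i}F_j(a)+o(\delta+d^{-3}).
\]
If $N\ge2$, choose $i$ with $a_{i+1}-a_i=d$. There are at most $m$ pairs $j\le i<l$ with $l-j=m$. The double sum therefore has modulus at least $(1-\sum_{m\ge2}m^{-2})d^{-3}>\frac13d^{-3}$. Hence $d^{-3}\lesssim\delta$. Taking differences in $i$ completes the proof of \eqref{eq:F}.
\end{proof}

\section{Global stability}\label{sec:global}

Let $(\theta_0,v_0)\in X\times L^2$. After subtracting a smooth function with the same limits as $\theta_0$, problem \eqref{eq:dyn} becomes a damped Klein--Gordon equation whose nonlinearity is locally Lipschitz from $H^1$ to $L^2$. It has a unique maximal solution in $H^1\times L^2$, which satisfies
\begin{equation}\label{eq:energy}
\frac d{dt}\Big(\cE(\theta)+\tfrac12\|\partial_t\theta\|_{L^2}^2\Big)=-\nu\|\partial_t\theta\|_{L^2}^2 .
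\end{equation}
By \eqref{eq:energy}, $\|\theta(t)-\theta_0\|_{H^1}$ grows at most linearly. So the solution is global and keeps its limits $\theta_\pm$. From now on we write
\[
\delta(t)=\|\partial_t\theta\|_{L^2}+\|\nabla\cE(\theta)\|_{H^{-1}},\qquad D(t)=\int_t^\infty\delta(s)^2\,ds .
\]

\begin{lemma}\label{lem:diss}
There is $c=c(\nu)>0$ such that, for $s\ge t$,
\begin{equation}\label{eq:duh}
\delta(s)\lesssim e^{-c(s-t)}\delta(t)+\int_t^se^{-c(s-r)}\|\partial_t\theta(r)\|_{L^2}\,dr .
\end{equation}
The implied constant depends only on $\ep$, $\nu$ and a bound for the energy on $[t,\infty)$. In particular, $\delta(t)\to0$ and $D(t)\lesssim\delta(t)^2+\int_t^\infty\|\partial_t\theta\|_{L^2}^2$.
\end{lemma}

\begin{proof}
The function $v=\partial_t\theta$ satisfies $\partial_tv=-\nu v-\nabla\cE(\theta)$. So $\delta$ is comparable to the norm of $(v,\partial_tv)$ in $L^2\times H^{-1}$. Moreover,
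\[
\partial_t^2v+\nu\partial_tv+(1-\partial_x^2)v=(1-\partial_x^2-\cL_\theta)v=O_{H^{-1}}(\|v\|_{L^2}).
\]
The semigroup of the left side decays exponentially on $L^2\times H^{-1}$, so Duhamel's formula gives \eqref{eq:duh}. The other claims follow from Young's inequality, since $\|v\|_{L^2}\in L^2(0,\infty)$ by \eqref{eq:energy}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm:main} and \ref{thm:res}]
\emph{Step 1: decomposition.} By Lemma \ref{lem:diss}, Proposition \ref{prop:PS} applies along every sequence $t_p\to\infty$. By \eqref{eq:energy} and Lemma \ref{lem:ansatz}, the number $N=\lim_{t\to\infty}\cE(\theta(t))/\cE(\brt)$ does not depend on the sequence.

The orientations $\iota_j$ record the order in which $\theta(\cdot,t)$ passes near the points of $\frac\pi2+\pi\Z$. They are unchanged by small uniform perturbations, and so they are constant for large $t$. The implicit function theorem then provides a $C^1$ function $a(t)$ such that
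\[
\theta=\Theta_a+\eta,\qquad\ip{\eta}{\theta_j'}=0,\qquad\|\eta\|_{H^1}+1/d\to0 .
\]
Let $\gamma=\|\brt{}'\|_{L^2}^2$ and $p_j=\iota_j\ip{\partial_t\theta}{\theta_j'}$. Differentiating the orthogonality conditions gives
\begin{equation}\label{eq:adot}
|\dot a|\lesssim\delta,\qquad\gamma\dot a_j=-p_j+o(\delta).
\end{equation}
Lemma \ref{lem:diss}, \eqref{eq:energy} and \eqref{eq:eta} yield
\begin{equation}\label{eq:Loj}
D\lesssim\delta^2+\cE(\theta)-N\cE(\brt)\lesssim\delta^2+d^{-2}.
\end{equation}
For large $t$, the constants depend only on $\ep$, $\nu$ and $N$.

\emph{Step 2: the case $N\le1$.} Here $d=\infty$, and \eqref{eq:Loj} reads $D\lesssim-\dot D$. So $D$ decays exponentially, at a rate depending only on $\ep$ and $\nu$. By \eqref{eq:duh} on $[t/2,t]$, the same is true of $\delta$. By \eqref{eq:eta} and \eqref{eq:adot}, $\eta\to0$ in $H^1$ exponentially. If $N=1$, then $a_1$ also converges exponentially.

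\emph{Step 3: growth of the distances.} Let $N\ge2$. By \eqref{eq:F} and \eqref{eq:Loj}, $D\lesssim\delta^{2/3}$. That is, $D^3\lesssim-\dot D$, whence $D\lesssim t^{-1/2}$. The Cauchy--Schwarz inequality on dyadic intervals gives
\begin{equation}\label{eq:intdelta}
\int_0^t\delta\lesssim t^{1/4},
\end{equation}
so $|a(t)|\lesssim t^{1/4}$ by \eqref{eq:adot}. In addition, $|\frac{d}{dt}d^{-2}|\lesssim d^{-3}\delta\lesssim\delta^2$ almost everywhere, and $d\to\infty$. Hence $d^{-2}\lesssim D\lesssim t^{-1/2}$. Altogether,
\begin{equation}\label{eq:gaps}
t^{1/4}\lesssim a_{j+1}-a_j\lesssim t^{1/4}\qquad\text{for all }j .
\end{equation}

\emph{Step 4: no antiwalls survive.} By \eqref{eq:dyn}, \eqref{eq:F} and \eqref{eq:adot}, $\dot p_j=-\nu p_j-F_j(a)+o(\delta)$. Put $b_j=a_j-p_j/(\gamma\nu)$. Since $b-a\to0$ and $d^{-3}\lesssim\delta$,
\begin{equation}\label{eq:ode}
\gamma\nu\,\dot b_j=F_j(b)+o(\delta).
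\end{equation}
Suppose that the orientations are not all equal. By \eqref{eq:signs}, we can then define
\[
S(t)=\min\{b_{i+1}-b_i:\ \sigma_i=\sigma_{i+1}\}.
\]
Let $i$ attain the minimum, and let $\Psi(r)=r^{-3}-(r+S)^{-3}$, a positive decreasing function. Then
\[
\frac{F_{i+1}(b)-F_i(b)}\kappa=-\frac2{S^3}+\sum_{l>i+1}\sigma_i\sigma_l\Psi(b_l-b_{i+1})+\sum_{l<i}\sigma_i\sigma_l\Psi(b_i-b_l).
\]
Because $\sigma_i\sigma_{i+1}=1$, for every $m>i+1$ we have
\[
\sum_{l=i+2}^m\sigma_i\sigma_l\le\sum_{l=i+2}^m\sigma_i\frac{\sigma_{l-1}+\sigma_l}2\le\#\{l\in[i+2,m]:\sigma_{l-1}=\sigma_l\}\le\Big\lfloor\frac{b_m-b_{i+1}}S\Big\rfloor .
\]
Summation by parts now bounds the sum over $l>i+1$ by $\sum_{m\ge1}\Psi(mS)=S^{-3}$. The same bound holds for the sum over $l<i$. Hence $F_{i+1}(b)\le F_i(b)$.

By \eqref{eq:ode}, the locally Lipschitz function $S$ satisfies $\dot S\le o(\delta)$ almost everywhere. By \eqref{eq:intdelta}, $S=o(t^{1/4})$. This contradicts \eqref{eq:gaps}.

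All orientations are therefore equal. Since $\sum_j\iota_j=n$, we conclude that $N=|n|$ and $\iota_j=\sgn n$. Steps 1--3 now give Theorem \ref{thm:res}. If $\theta_0\in\brt+H^1$, then $\theta_-=-\frac\pi2$ and $N=n=1$, and Step 2 gives Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS14} X.~Cabr\'e and Y.~Sire, \emph{Nonlinear equations for fractional Laplacians I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014); arXiv:1012.0867.

\bibitem{CS05} X.~Cabr\'e and J.~Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. \textbf{58} (2005), 1678--1732.

\bibitem{CLMMP26} A.~Capella, V.~Linse, C.~Melcher, L.~Morales and R.~G.~Plaza, \emph{Time-periodic oscillating N\'eel walls in ferromagnetic thin films}, arXiv:2602.11420.

\bibitem{CMMP23} A.~Capella, C.~Melcher, L.~Morales and R.~G.~Plaza, \emph{Nonlinear stability of static N\'eel walls in ferromagnetic thin films}, arXiv:2309.04432.

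\bibitem{CMMP24} A.~Capella, C.~Melcher, L.~Morales and R.~G.~Plaza, \emph{Stability of moving N\'eel walls in ferromagnetic thin films}, arXiv:2409.04023.

\bibitem{CMO07} A.~Capella, C.~Melcher and F.~Otto, \emph{Wave-type dynamics in ferromagnetic thin films and the motion of N\'eel walls}, Nonlinearity \textbf{20} (2007), 2519--2537.

\bibitem{CM13} M.~Chermisi and C.~B.~Muratov, \emph{One-dimensional N\'eel walls under applied external fields}, Nonlinearity \textbf{26} (2013); arXiv:1303.6375.

\bibitem{CMY21} R.~C\^ote, Y.~Martel and X.~Yuan, \emph{Long-time asymptotics of the one-dimensional damped nonlinear Klein--Gordon equation}, Arch. Ration. Mech. Anal. \textbf{239} (2021); arXiv:2002.01826.

\bibitem{CDP20} M.~Cozzi, J.~D\'avila and M.~del Pino, \emph{Long-time asymptotics for evolutionary crystal dislocation models}, arXiv:1907.01491.

\bibitem{GC04} C.~J.~Garc\'ia-Cervera, \emph{One-dimensional magnetic domain walls}, European J. Appl. Math. \textbf{15} (2004), 451--486.

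\bibitem{HJ99} A.~Haraux and M.~A.~Jendoubi, \emph{Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity}, Calc. Var. Partial Differential Equations \textbf{9} (1999), 95--124.

\bibitem{IM17} R.~Ignat and R.~Moser, \emph{N\'eel walls with prescribed winding number and how a nonlocal term can change the energy landscape}, J. Differential Equations \textbf{263} (2017); arXiv:1608.06975.

\bibitem{IM19} R.~Ignat and R.~Moser, \emph{Energy minimisers of prescribed winding number in an $\mathbb S^1$-valued nonlocal Allen--Cahn type model}, arXiv:1810.11427.

\bibitem{Mel03} C.~Melcher, \emph{The logarithmic tail of N\'eel walls}, Arch. Ration. Mech. Anal. \textbf{168} (2003), 83--113.

\bibitem{MY16} C.~B.~Muratov and X.~Yan, \emph{Uniqueness of one-dimensional N\'eel wall profiles}, Proc. R. Soc. A \textbf{472} (2016); arXiv:1511.02507.

\bibitem{PV17} S.~Patrizi and E.~Valdinoci, \emph{Long-time behavior for crystal dislocation dynamics}, arXiv:1609.04441.

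\end{thebibliography}

\end{document}
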